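\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{notation}[teo]{Notation}
\newtheorem{ex}[teo]{Example}

\begin{document}
\title{Algebraic approximation with prescribed topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed semianalytic germ in $\R^n$ with connected link can be approximated to any order by algebraic sets having the embedded topological type of any given algebraic germ $X\neq\R^n$, provided only that its dimension does not exceed that of $X$. In particular the approximation can preserve topology whenever the topological type is algebraic at all. The same method determines the Hausdorff limits of compact connected algebraic sets of bounded degree in a fixed isotopy class.
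\end{abstract}

\maketitle

\section{Introduction}

Two closed subanalytic germs at the origin $O$ of $\R^n$ are called $s$-equivalent when their sections by the sphere of radius $r$ are at Hausdorff distance $o(r^s)$. For $s=1$ this means that they have the same tangent cone, and larger values of $s$ record finer features of their position. The same sections, taken up to homeomorphism of the sphere, give the link of a germ and determine its embedded topological type.

Ferrarotti, Fortuna and Wilson asked which classes of $s$-equivalence contain an algebraic set. They showed that closed germs of positive codimension have algebraic approximations of every order if they are semialgebraic \cite{FFW1} or semianalytic \cite{FFW3}, while subanalytic germs may have none \cite{FFW2}. In \cite{FFW4} they proved that the dimension can be preserved.

For analytic germs one can preserve much more. Every analytic germ has the topological type of an algebraic one (Mostowski \cite{Mo}), and Bilski, Kurdyka, Parusi\'nski and Rond \cite{BKPR} obtained a homeomorphism tangent to the identity to any order. For isolated complete intersection singularities, tangent planes can be approximated too \cite{FFW5}. These results are proved by perturbing equations. When inequalities are needed, the known constructions lose control of the topology.

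For instance, let $A=\{z=0,\ x\geq0\}\cup\{x=0,\ z\geq 0\}\subset\R^3$. This is the boundary of a wedge, so topologically a plane. The method of \cite{FFW4} treats the two half-planes separately and gives $(z^2-x^m)(x^2-z^m)=0$ with $m$ odd. That surface is singular along a line, and its link consists of two circles meeting at two points. Moreover, no homeomorphism tangent to the identity makes $A$ algebraic (Example \ref{wedge}). Nevertheless $A$ can be approximated to any order by algebraic surfaces which are topological planes and are nonsingular outside $O$.

This is a case of Theorem \ref{main}, which says that topology and position can be prescribed independently. \emph{Let $X\subset\R^n$ be an algebraic germ with arbitrary singularities and $1\leq\dim_OX<n$, and let $A$ be a closed semianalytic germ with connected link. Then $A$ is $s$-equivalent, for every $s$, to an algebraic set with the embedded topological type of $X$ if and only if $\dim_OA\leq\dim_OX$.} If $X$ has an isolated singularity, so do the approximations.

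Thus such a germ $A$ has algebraic approximations of its own topological type as soon as that type contains an algebraic germ (Corollary \ref{preserve}). With no assumption on the link, the approximating set of \cite{FFW4} can be taken with an isolated singularity and with a union of spheres as link (Corollary \ref{isolated}). Every knot type is compatible with every two-dimensional tangent cone with connected link (Corollary \ref{cones}). For disconnected links there are further obstructions (Example \ref{disconnected}), which we do not classify.

There is also a global form, Theorem \ref{global}: a compact algebraic set of dimension $d$ in $\R^n$, $1\le d<n$, can degenerate to any compact connected semialgebraic set of dimension at most $d$, within its isotopy class and with bounded degree. Limits of families of bounded complexity were studied by Br\"ocker \cite{Br}. Basu and Lerario \cite{BL} constructed nonsingular complete intersections whose limit contains a given algebraic set, and \cite{KPV} gives approximations by Nash hypersurfaces. Neither construction prescribes the topology.

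The proof shrinks $X$ into a thin horn near $A$ and then lets it grow a long finger which passes close to every point of $A$. The Weierstrass theorem cannot make the finger algebraic, since the accuracy required becomes infinite as $r\to0$. In Section \ref{sec-balls} we build its parts instead: an algebraic family of disjoint balls and an algebraic graph joining them. In Section \ref{sec-move} we attach these parts to $X$.

Several devices are borrowed. The replacement of $f=0,\ h\geq0$ by $f^2=\eps h$ is a variant of the construction of \cite{FFW1,FFW4}. Boundaries of thin algebraic neighbourhoods are a basic tool of Akbulut and King \cite{AK}, and their comparison by curve selection is due to Milnor and Durfee \cite{Mi,Du}. Lemma \ref{isotopy} is a form of Tougeron's argument on perturbations in the square of the Jacobian ideal \cite{To}. Moving a variety as part of a complete intersection goes back to Hironaka \cite{Hn}.

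\section{Basic facts on $s$-equivalence and on levels}

We collect here the definitions and two elementary lemmas. We denote by $S_r$ the sphere of radius $r$ about $O$ and by $V(f)$ the zero set of a map $f$.

\begin{defi}
Let $A,B\subset\R^n$ be closed subanalytic sets having $O$ as a non-isolated point.
\begin{enumerate}
\item[(a)] For $s\geq1$ we write $A\sim_sB$ if the Hausdorff distance between $A\cap S_r$ and $B\cap S_r$ is $o(r^s)$ as $r\to0$.
\item[(b)] $A$ and $B$ have the same \emph{topological type} if a germ of homeomorphism of $(\R^n,O)$ carries one onto the other. They have the same \emph{smooth type} if it can be chosen to be a diffeomorphism outside $O$.
\end{enumerate}
\end{defi}

By the local conic structure, the topological type of $A$ is determined by the pair $(S_r,A\cap S_r)$, $r$ small, up to homeomorphism. If $A\setminus\{O\}$ is a submanifold, the smooth type is determined by this pair up to diffeomorphism. The set $A\cap S_r$ is the \emph{link} of $A$.

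A point $x$ of an algebraic set $X\subset\R^N$ is \emph{nonsingular} if $I(X)$ contains $N-\dim_xX$ polynomials with independent differentials at $x$. We say that $X$ has an \emph{isolated singularity} if all its points $x\neq O$ near $O$ are nonsingular.

Semianalytic sets will be reduced to semialgebraic ones by the following result.

\begin{teo}[\cite{FFW3}]\label{semi}
For every closed semianalytic $A\subset\R^n$ with $O\in A$ and every $s\geq1$, there is a closed semialgebraic set $A'$ with $A'\sim_sA$ and $\dim_OA'=\dim_OA$.
\end{teo}

\begin{notation}
We treat a local and a global setting together:
\begin{enumerate}
\item[(L)] $M=\R^n$ and $\rho(x)=\|x\|^2$;
\item[(G)] $M=S^n\times\R\subset\R^{n+2}$ and $\rho(x,t)=t$.
\end{enumerate}
The \emph{levels} of $Z\subset M$ are the sets $Z_r=Z\cap\{\rho=r^2\}$, $r>0$. Each $M_r$ is a sphere.
\end{notation}

Until the end of Section \ref{sec-move} subsets of $M$ are semialgebraic, and \emph{inclusions and topological terms (open, compact, connected, closure, ball, arc) refer to all levels with $r$ sufficiently small}. Balls and discs are closed and smoothly embedded, and isotopies of $M_r$ are smooth. A \emph{branch} is a set whose levels are single points.

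By Hardt's theorem \cite[9.3.2]{BCR}, finitely many given sets are simultaneously trivial over some interval $0<r<r_0$. So a point, a path or a component chosen in one level extends to all small levels, and a set with open levels is open over that interval. Before taking the Zariski closure of a set $Z$ we restrict it to such an interval; the closure then has dimension $\dim Z_r+1$. We write $Q_Z$ for the sum of the squares of a system of generators of its ideal. We use freely that a Nash function has finitely many critical values.

Fix a rational number $\sigma>0$. For $A$ compact we write
$$A\prec Z\qquad\text{if}\qquad d(x,Z_r)<r^\sigma\ \text{ for all }x\in A_r .$$
At a fixed level this condition is already satisfied by a finite subset of $Z_r$. It therefore passes to sets $Z^\eps_r$, for $\eps$ small, whenever each point of $Z_r$ is a limit of points of $Z_r^\eps$ as $\eps\to0$.

\begin{lem}\label{small}
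Let $P(r,\eps)$ be a property of finitely many sets depending semialgebraically on $(r,\eps)$. Assume that it is expressed by first order formulas, which may involve connected components and the topological type of the system of sets. Suppose that, for each small $r$, it holds for all sufficiently small $\eps>0$. Then there is an integer $\nu$ such that it holds for $r$ small and $0<\eps\leq r^{2\nu}$.
\end{lem}

\begin{proof}
By the theorems of Tarski--Seidenberg and Hardt, $P$ defines a semialgebraic set. The supremum of the $\delta\leq1$ such that $P(r,\eps)$ holds for $0<\eps<\delta$ is a positive semialgebraic function of $r$. It thus exceeds a power of $r$.
\end{proof}

By a \emph{small parameter} we mean a polynomial $\eps=\rho^\nu$, with $\nu$ large with respect to all earlier choices. To check a property as above for a small parameter, we may fix $r$ and let a real number $\eps$ tend to $0$. We do so without further mention.

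\begin{defi}
Let $G_1,\dots,G_j$ be polynomials, $j\geq0$, and $W=M\cap V(G_1,\dots,G_j)$. A point $x\in W_r$ is \emph{regular} if $(G_1,\dots,G_j)|_{M_r}$ is a submersion at $x$. A map $f$ is \emph{regular at $x$} if moreover $f|_{W_r}$ is a submersion at $x$. A \emph{regular open set} is an open subset of $W$ made of regular points. Its levels are manifolds of dimension $m=\dim M_r-j$.
\end{defi}

A branch is usually not algebraic, but it can be surrounded by an algebraic sphere.

\begin{lem}\label{ball}
Let $E$ be a finite union of branches in a regular open set. There is a polynomial $v$ such that, for $r$ fixed and $\eps\to0$, the set $W_r\cap\{Q_E-\eps v\leq0\}$ is a union of disjoint balls shrinking to the points of $E_r$. At each of these points $v>0$, and $Q_E/v$ has a nondegenerate minimum on $W_r$.
\end{lem}

\begin{proof}
The Zariski closure $\Gamma$ of $E$ is a curve, hence a finite union of branches. They consist of nonsingular points where $\rho|_\Gamma$ is a submersion, so $Q_E|_{W_r}$ has a nondegenerate minimum at each point of $E_r$.

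In the normalization of $\Gamma$ each branch becomes one of the two sides of a real point. If $\tau$ is a local parameter there, the functions $\pm1,\pm\tau$ give all four pairs of signs on the two sides. The leading terms of a rational function at finitely many points can be prescribed. After multiplying by the square of a denominator we get a polynomial $v$ which is positive on $E$ and negative on the other branches of $\Gamma$. The statement follows from the compactness of $W_r$ and the Morse lemma.
\end{proof}

With $\eps$ a small parameter, we call these the \emph{small balls} around $E$, and $Q_E-\eps v$ their \emph{equation}. Their boundaries are transverse to any Nash submanifolds of the levels given in advance.

\section{Algebraic balls and graphs}\label{sec-balls}

Here we construct the parts of the finger. Throughout the section $\Omega\subset W$ is a regular open set with levels of dimension $m\geq2$, and $A$ is a non-empty compact set with $\dim A_r<m$.

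\begin{defi}
A \emph{piece} is a subset of $\Omega$ together with a presentation by polynomials
$$T=W\cap V(f_1,\dots,f_k)\cap\{h_1\geq0,\dots,h_q\geq0\},\qquad k\geq1 .$$
A point of $T$ is \emph{good} if $(f_1,\dots,f_k)$ is regular and all the $h_l$ are positive there. If $q\geq1$, the \emph{fold} of $T$ is
$$T^\eps=W\cap V(f_1^2-\eps h_1,f_2,\dots,f_k)\cap\{h_2\geq0,\dots,h_q\geq0\}.$$
\end{defi}

After $q$ folds no inequality is left and the set is algebraic.

\begin{lem}\label{fold}
Fix $r$ and let $\eps\to0$.
\begin{enumerate}
\item $T^\eps_r$ is eventually contained in any given neighbourhood of $T_r$.
\item Near a compact set of good points of $T_r$, the set $T_r^\eps$ consists of two disjoint smooth sheets of good points, each converging smoothly to $T_r$.
\end{enumerate}
\end{lem}

\begin{proof}
On $T^\eps_r$ we have $h_1=f_1^2/\eps\geq0$. Hence all limit points lie in $T_r$, and (1) follows because $W_r$ is compact. The sheets in (2) are given by $f_1/\sqrt{h_1}=\pm\sqrt\eps$, $f_2=\dots=f_k=0$.
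\end{proof}

\begin{prop}\label{balls}
If $A\prec\Omega$, there is a polynomial $H$ such that $D=W\cap\{H\leq0\}$ is a finite disjoint union of $m$-dimensional balls in $\Omega$, $H$ is regular on $W\cap V(H)=\partial D$, and $A\prec\partial D$.
\end{prop}

\begin{proof}
We first find an algebraic subset of $\Omega$ close to $A$. By semialgebraic choice there is $B\subset\Omega$ with $A\prec B$ and $\dim B_r<m$. The zero set of $Q_B$ is nowhere dense in $\Omega$. So, for a small parameter $\eps$, the polynomial $f=Q_B-\eps$ is regular on $\Omega\cap V(f)$, and $A\prec\Omega\cap V(f)$.

By the finiteness theorem \cite[2.7.2]{BCR}, $\Omega$ is a finite union of sets $W\cap\{h_1>0,\dots,h_q>0\}$. For a further small parameter $\eps'$, consider the corresponding pieces
$$W\cap V(f)\cap\{h_1-\eps'\geq0,\dots,h_q-\eps'\geq0\}.$$
The set $Z^\circ$ of their good points satisfies $A\prec Z^\circ$. By Lemma \ref{fold}, folding one piece with a small parameter keeps it in $\Omega$ and preserves this relation. After finitely many folds we obtain an algebraic set $Z\subset\Omega$ and a subset $Z^\circ\subset Z$ with $A\prec Z^\circ$ and $\dim Z^\circ_r=m-1$. For another small parameter $\eps''$, the polynomial $g=\eps''-Q_Z$ is regular on $W\cap V(g)$, and $W\cap\{g\geq0\}\subset\Omega$.

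\smallskip
Next we cut $W\cap\{g>0\}$ into cells. The union of the small levels of $\Omega$ is a Nash manifold of dimension $m+1$. For a generic linear map $\pi$ to $\R^m$, the map $\Pi=(\rho,\pi)$ is a local diffeomorphism at some point of each of its components. Its critical set $\Sigma$ is then nowhere dense. Choose a non-zero polynomial $P$ on $\R^{m+1}$ vanishing on
$$\Pi\bigl(\Sigma\cup(\Omega\cap V(g))\cup Z^\circ\bigr),$$
a set of dimension at most $m$.

Replacing $P$ by a multiple, we may assume that every component of $\{P\neq0\}$ is an open cylindrical cell bounded by Nash functions. To see this, take the square-free part of $P$ and form the product of its leading coefficient and its discriminant in the last variable. Treat this product by induction on the number of variables, and multiply $P$ by the result. In particular, every component of $\{y\in\R^m\mid P(r^2,y)\neq0\}$ is Nash diffeomorphic to $\R^m$.

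Put $\psi=g\cdot(P\circ\Pi)^2$. Over each of these components, $\pi$ restricts on the compact set $W_r\cap\{g\geq0\}$ to a proper local diffeomorphism, hence to a trivial covering. Thus every component of $W_r\cap\{\psi>0\}$ is Nash diffeomorphic to $\R^m$.

\smallskip
Finally we shrink the cells. Identify one of them with $\R^m$, with coordinate $y$. The Nash functions $1/\psi$ and $\|y\|^2$ are proper, so both eventually have positive derivative along any semialgebraic curve going to infinity. By curve selection, outside a compact set their gradients are non-zero and never point in opposite directions. The sum of the normalized gradients increases both functions, and its flow shows that large sublevel sets of $1/\psi$ are balls.

Hence $W_r\cap\{\psi\geq\delta\}$ is a disjoint union of balls whenever $\delta>0$ is below all positive critical values of $\psi|_{\Omega_r}$. The zero set of $P\circ\Pi$ is nowhere dense in $\Omega$. So the points of $Z_r^\circ$ are zeros of $\psi$ in the closure of $\{\psi>0\}$, and are limits of points of $W_r\cap\{\psi=\delta\}$ as $\delta\to0$. We take $H=\delta-\psi$ with $\delta$ a small parameter.
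\end{proof}

We now join the balls to each other and to a given hypersurface. The Zariski closure of a system of joining arcs would not do, since it may leave $\Omega$ or have components that meet no ball. Folding avoids both defects at the price of producing parallel arcs.

\begin{prop}\label{graph}
Let $F$ be a polynomial which is regular on $\Omega\cap V(F)$, and let $\Delta\subset\Omega\cap V(F)$ be an $(m-1)$-dimensional disc. Assume that $\Omega^+=\Omega\cap\{F>0\}$ is connected and that $A\prec\Omega^+$. Then there are polynomials $H$ and $Q\geq0$ such that $D=W\cap\{H\leq0\}$ and $C=W\cap V(Q)$ have the following properties.
\begin{enumerate}
\item $D$ is as in Proposition \ref{balls}, $D\subset\Omega^+$ and $C\subset\Omega$.
\item $C\cap\{F\geq0,\ H\geq0\}$ is a finite disjoint union of arcs, called edges. Each edge meets $V(FH)$ exactly at its two ends, which lie on $\partial D$ or in the interior of $\Delta$.
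\item Near the edges $C$ is a smooth curve transverse to $V(FH)$, and the Hessian of $Q$ on $W_r$ is positive definite in the directions normal to it.
\item The graph formed by these edges, with $\Delta$ and the balls as vertices, is connected.
\end{enumerate}
\end{prop}

\begin{proof}
Start with the polynomial $H$ given by Proposition \ref{balls} for $\Omega^+$. Take a branch $p$ in the interior of $\Delta$, and polynomials $y_3,\dots,y_m$ vanishing on $p$ such that $(F,y_3,\dots,y_m)$ is regular at $p$. Let $a_0$ be the equation of a small ball around $p$. Then
$$C^0=W\cap V(a_0,y_3,\dots,y_m)$$
is a circle which crosses $V(F)$ transversally at two interior points of $\Delta$. It is a piece without inequalities, and all its points are good. As $\Omega^+$ is connected, it contains a compact connected set $\gamma$, with $\dim\gamma_r\leq1$, which meets $C^0$ and the interior of every ball.

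Let $\Gamma$ be a two-dimensional irreducible component of the Zariski closure of $\gamma\setminus C^0$. Choose $f=(f_1,\dots,f_{m-1})$, with $f_i\in I(\Gamma)$, which is regular on $\Gamma$ outside a proper algebraic subset. Enlarge this subset so that it contains the intersections of $\Gamma$ with $C^0$ and with the other components, and so that the part of $\gamma\cap\Gamma$ outside it is open in $W\cap V(f)$. By the finiteness theorem that part is a finite union of non-empty sets
\begin{equation}\label{basic}
W\cap V(f)\cap\{h_1>0,\dots,h_q>0\}.
\end{equation}
None of the $h_l$ vanishes identically on $\Gamma$. Discarding their zeros and splitting according to their signs, we make the union disjoint. Do this for every $\Gamma$. The points of the closure of $\gamma\setminus C^0$ which lie in none of the sets \eqref{basic} form a finite union of branches $E$.

Add a small parameter to $H$, so that $\partial D$ misses $E$ and is transverse to $C^0$ and to the sets \eqref{basic}. Then multiply $H$ by the equation of small balls around $E\setminus D$. Now $E$ lies in the interior of $D$. The set $(\gamma\cup C^0)\cap\{F\geq0,H\geq0\}$ is a compact one-dimensional manifold, whose boundary is its transverse intersection with $V(FH)$. Since $\gamma\cup(C^0\cap\{F\geq0\})$ is connected and meets $\Delta$ and every ball, this manifold has no closed component, and its arcs form a connected graph.

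In \eqref{basic} replace each $h_l>0$ by $h_l-\eps\geq0$, with $\eps$ a small parameter. This changes nothing near $\{H\geq0\}$. Together with $C^0$ we obtain finitely many pieces, all but $C^0$ contained in $\Omega^+$. Their union satisfies (2), (4) and the transversality in (3), and each point of an edge lies in exactly one piece and is good for it.

By Lemma \ref{fold}, folding a piece with a small parameter preserves all these properties. Indeed, each of its edges is replaced by two parallel edges with ends on the same spheres, and the rest of the fold stays in $\{H<0\}$. After finitely many folds all pieces are algebraic. Let $Q$ be the product, over the pieces, of the sums of the squares of their $m-1$ equations.
\end{proof}

\section{Moving an algebraic set}\label{sec-move}

In this section we change the position of an algebraic set without changing its type. To protect the singular points, all perturbations will be multiples of a suitable polynomial $e$.

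Let $W=M\cap V(G_1,\dots,G_j)$, and let $F$ and $w\geq0$ be polynomials. Put $\omega=d\rho\wedge dG_1\wedge\dots\wedge dG_j$; in setting (G) include also the differential of the equation of $M$. Define a polynomial vector field $\xi$ and an operator $L$ by
$$\xi g=\langle\omega\wedge dF,\ \omega\wedge dg\rangle,\qquad Lg=\xi g+Fg .$$
Then $\xi$ is tangent to $M_r$ and $\xi G_i=0$. If $\xi g\neq0$ at a point of $W_r$, then $g$ is regular there. Set
$$u=LF=\|\omega\wedge dF\|^2+F^2,\qquad e=u^2w^3 .$$
On $W$, the polynomial $u$ vanishes exactly at the non-regular zeros of $F$. For any smooth function $b$ we have
$$L(be)=u\,\theta_b,\qquad\text{where}\quad\theta_b=uL(bw^3)+2bw^3\xi u .$$

\begin{lem}\label{isotopy}
Fix $r$. Let $g_t$ be a smooth family of functions on $M_r$, with $t$ in an interval. Assume that whenever $x\in W_r$ and $g_t(x)=0$, one of the following holds:
\begin{enumerate}
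\item[(i)] $e(x)\neq0$ and $g_t$ is regular at $x$;
\item[(ii)] near $(x,t)$ we have $g_t=\kappa\,(F-tbe)$, where $\kappa\neq0$ and $b$ are smooth functions independent of $t$, and $t\theta_b(x)<1$.
\end{enumerate}
Then $g_t$ is regular at its zeros in $W_r\setminus V(e)$, and the sets $W_r\cap V(g_t)$ are carried onto each other by an isotopy of $M_r$ fixing $V(e)$ pointwise.
\end{lem}

\begin{proof}
In case (ii) we may assume $\kappa=1$. Then $Lg_t=u(1-t\theta_b)$. At a zero of $g_t$ this equals $\xi g_t$, which gives the regularity. The function $\lambda=buw^3/(1-t\theta_b)$ is smooth and vanishes on $V(e)$, and the field $\zeta=\lambda\xi$ satisfies
$$(\partial_t+\zeta)g_t=-be+\lambda(Lg_t-Fg_t)=-\lambda Fg_t .$$
In case (i), on a neighbourhood disjoint from $V(e)$ there is a field $\zeta$ with $\zeta G_i=0$ and $(\partial_t+\zeta)g_t=0$. Away from the zeros in $W_r$ take $\zeta=0$.

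A partition of unity gives a time-dependent field $\zeta$ on $M_r$ which vanishes on $V(e)$ and annihilates the $G_i$. Near the zeros in $W_r$, the function $(\partial_t+\zeta)g_t$ is a smooth multiple of $g_t$. The flow of $\zeta$ is the required isotopy.
\end{proof}

The next result attaches the finger to a hypersurface of $W$.

\begin{prop}\label{finger}
Let $\Omega,F,\Delta,A$ be as in Proposition \ref{graph}, and assume $w>0$ on $\Omega$. There are an integer $\nu$ and polynomials $R,a$, with $R>0$ on $W\setminus\Omega$, such that
$$G^\eps=FR-\eps ae$$
has the following properties for each small $r$.
\begin{enumerate}
\item If $0<\eps\leq r^{2\nu}$, then $G^\eps$ is regular at its zeros in $W_r\setminus V(e)$. Moreover there is an isotopy of $M_r$, fixing $V(e)$ pointwise, whose final map $\varphi_\eps$ carries $W_r\cap V(F)$ onto $W_r\cap V(G^\eps)$.
\item The maps $\varphi_\eps$ can be chosen to converge uniformly to the identity on $(W_r\cap V(F))\setminus\Delta_r$ as $\eps\to0$, and so that for $\eps$ small $\varphi_\eps(\Delta_r)\subset\Omega_r$ and $A_r\prec\varphi_\eps(\Delta_r)$.
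\end{enumerate}
\end{prop}

\begin{proof}
Note that $e>0$ on $\Omega$. Take $H,Q,D,C$ from Proposition \ref{graph} and put $R=HQ$, so that $R>0$ on $W\setminus(D\cup C)$. Choose a spanning tree of the graph, and a branch in the interior of each edge not in the tree. Let $a$ be the equation of small balls around these branches, or $a=1$ if there are none. Thus $a>0$ on $W\cap\{FH\leq0\}$ and on the edges of the tree. On each other edge $a$ has exactly two simple zeros and is negative between them.

Fix $r$ and let $\eps\to0$. The zeros of $G^\eps=FHQ-\eps ae$ in $W_r$ accumulate only on $V(FH)\cup C$. There are none near a point where $FH<0$. Near a point of $\Omega_r\cap V(FH)$ outside $C$ they are regular and form a small smooth perturbation of $V(FH)$.

It remains to look near an edge. Identify a slight prolongation of it with an interval. By transversality there is a smooth retraction $z$ of a neighbourhood onto this interval, whose fibres over the two ends lie in $V(FH)$ and whose fibres over the zeros of $a$ lie in $V(a)$. Then
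$$FH=\kappa_1\,\eta(z),\qquad ae=\kappa_2\,\chi(z),$$
where $\kappa_1,\kappa_2$ are positive smooth functions and $\eta,\chi$ are the restrictions of $FH,a$ to the interval. The Morse lemma with parameter $z$ gives coordinates $(z,y)$, $y\in\R^{m-1}$, in which $\kappa_1Q/\kappa_2=\|y\|^2$. In a thin tube $\|y\|\leq\delta$, with $\delta$ independent of $\eps$, the equation $G^\eps=0$ becomes
\begin{equation}\label{model}
\eta(z)\,\|y\|^2=\eps\chi(z).
\end{equation}
Here $\eta$ has simple zeros at the ends of the edge and is positive exactly between them. Equation \eqref{model} is regular and defines a hypersurface of revolution. For an edge of the tree it is a neck joining the two sheets $\eta(z)=0$, from each of which a disc has been removed. For any other edge the neck is interrupted where $\chi<0$, and we get two discs, each isotopic relative to its boundary to a flat cross-section of the tube.

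Now choose a smooth function $b$ on $M_r$ which equals $a/R$ on $W_r$ outside a compact neighbourhood $K$ of $D_r\cup C_r$ in $\Omega_r$. By Lemma \ref{isotopy}, applied to $F-tbe$ for $0\le t\le\eps$, the set $\Sigma_\eps=W_r\cap V(F-\eps be)$ is the image of $W_r\cap V(F)$ under an isotopy which fixes $V(e)$ and tends to the identity with $\eps$. Outside $K$ the sets $\Sigma_\eps$ and $W_r\cap V(G^\eps)$ coincide, and the lemma shows that $G^\eps$ is regular there off $V(e)$.

By the description above, after an isotopy with compact support in $\Omega_r$, the set $W_r\cap V(G^\eps)$ is the embedded connected sum of $\Sigma_\eps$ and the spheres of $\partial D_r$ along the edges of the tree. Root the tree at $\Delta$. The balls are disjoint from each other, from $\Sigma_\eps$ and from the interiors of the edges. So the ball at a leaf, together with the solid tube leading to it, is a ball which meets the rest of the connected sum along a disc. We push the hypersurface across it. Removing the leaves one at a time, we arrive at $\Sigma_\eps$.

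These moves take place near $D_r$ and the edges, so they affect $\Sigma_\eps$ only near interior points of $\Delta_r$. They extend to isotopies of $M_r$ fixing $V(e)$ and $W_r\setminus\Omega_r$. This gives $\varphi_\eps$ for $\eps$ small. Every point of $\partial D_r$ is a limit of points of $\varphi_\eps(\Delta_r)$, and $A\prec\partial D$. Hence (2) holds.

Finally, for $\eps$ small, $G^\eps$ is regular at its zeros in $W_r\setminus V(e)$, and $\eps\theta_{a/R}<1$ on the compact set $W_r\cap V(e)$. These are first order conditions, so by Lemma \ref{small} they hold for $0<\eps\leq r^{2\nu}$. On this whole interval Lemma \ref{isotopy} applies to the family $G^\eps$, which proves (1).
\end{proof}

To pass to arbitrary codimension we apply Proposition \ref{finger} first to a decreasing sequence of sets containing the given one.

\begin{prop}\label{grow}
Let $U\subset M$ be open and let $X\subset U$ be an algebraic set with $\dim X_r=k$, where $1\leq k<\dim M_r$. Let $A$ be non-empty and compact with $\dim A_r\leq k$. Assume that there are a component $U'$ of $U$ with $\dim(X\cap U')_r=k$ and a component $\Omega_0$ of $U'\setminus X$ with $A\prec\Omega_0$.

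Then there is an algebraic set $Y\subset U$ with $A\prec Y$ such that, for each small $r$, an isotopy of $M_r$ carries $X_r$ onto $Y_r$. The isotopy fixes the isolated points of $X_r$ and takes nonsingular points of $X$ to nonsingular points of $Y$.
\end{prop}

\begin{proof}
Replace $X$ by the Zariski closure of its small levels. Its singular points then have levels of dimension less than $k$.

The closure of $\Omega_0$ meets $X_r$ in a set of dimension $k$. This is clear if $k\leq\dim M_r-2$, because then $\Omega_0=U'\setminus X$. In codimension one, use a stereographic projection of $M_r$ and take an irreducible component of $X_r$ meeting $U_r'$ in dimension $k$. A generator of its ideal changes sign in $U'_r$ \cite[4.5.1]{BCR}. So $\Omega_0$ is not dense in $U'$. Its frontier then separates $U'$ and has codimension one. In both cases we can fix a branch $p$ of nonsingular points of $X$, in the closure of $\Omega_0$, near which $X_r$ is a $k$-dimensional manifold.

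For $k+1\leq m\leq\dim M_r$ consider the following statement.

\smallskip
\noindent P($m$): \emph{there are $G_1,\dots,G_j\in I(X)$, $j=\dim M_r-m$, such that $p$ is regular in $W=M\cap V(G_1,\dots,G_j)$, and the set of regular points of $(W\cap U)\setminus X$ has a component $\Omega_0$ with $p$ in its closure and $A\prec\Omega_0$.}
\smallskip

It holds for $m=\dim M_r$. We assume P($m$), choose a polynomial $F$, and then prove P($m-1$) if $m>k+1$ and the proposition if $m=k+1$.

\medskip
\noindent\underline{Choice of $F$}. Since $m>k$, some $F_0\in I(X)$ is regular at $p$. After changing its sign if necessary, the side $F_0>0$ near $p$ lies in $\Omega_0$. Fix $r$. Take a short arc which starts at $p_r$ and enters this side transversally. Take also a compact connected subset $K$ of $(\Omega_0)_r$ which contains the other end of the arc and satisfies $A_r\prec K$. For $\eps$ small,
$$F=\eps F_0+Q_X$$
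is positive on $K$ and on the arc minus $p_r$, and $dF=\eps\,dF_0$ at $p_r$.

Hence, for a small parameter $\eps$, the polynomial $F\in I(X)$ is regular at $p$, and some component $\Omega^+$ of $\Omega_0\cap\{F>0\}$ contains the side $F>0$ near $p$ and satisfies $A\prec\Omega^+$. Let $N\subset W\cap U$ be the interior of a small ball around $p$, so that $F$ is regular on $N$ and $N\cap\{F>0\}\subset\Omega^+$.

\medskip
\noindent\underline{The case $m>k+1$}. Put $w=Q_X$ and $\Omega=\Omega^+\cup(N\setminus X)$. The levels of $N\cap V(F)$ are manifolds of dimension $m-1>k$. So $N\cap V(F)$ contains an arc $\beta$ which starts at $p$ and meets $X$ only there. Let $\Delta\subset\Omega\cap V(F)$ be a small disc around its other end, and apply Proposition \ref{finger}.

The polynomial $G^\eps$ belongs to $I(X)$. At $p$ its differential is $R\,dF$, and $R(p)>0$ because $p\notin\Omega$. So it is regular at $p$. For $r$ fixed and $\eps$ small, the set $\varphi_\eps(\beta_r\cup\Delta_r)$ lies in $U_r\cap W_r\cap V(G^\eps)$ and contains $p_r$. If we remove $p_r$, it remains connected and misses $V(e)\supset X$; hence it consists of points where $G^\eps$ is regular. Also $A_r\prec\varphi_\eps(\Delta_r)$. Thus P($m-1$) holds with $G_{j+1}=G^\eps$, for a small parameter $\eps$.

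\medskip
\noindent\underline{The case $m=k+1$}. At a point of $p$, the equations of $W$ together with $F$ generate the ideal of $X$ in the local ring. Indeed they define a regular local ring of dimension $k+1$, of which the local ring of $X$ is a quotient of the same dimension. So there is a polynomial $w_0$, non-zero on $p$, which multiplies $I(X)$ into the ideal of these equations. Put $w=w_0^2+F^2$. For each $f$ in a finite system of generators of $I(X)$ there is then a polynomial $c_f$ such that
\begin{equation}\label{link}
wf=c_fF\quad\text{on }W .
\end{equation}
In particular $X$ and $W\cap V(F)$ agree outside $V(e)$. Shrink $N$ so that $w>0$ on it. Apply Proposition \ref{finger} with $\Omega=\Omega^+\cup N$ and a disc $\Delta\subset N\cap V(F)\subset X$. Since $\varphi_\eps$ fixes $V(e)$,
\begin{equation}\label{image}
\varphi_\eps(X_r)=\bigl((W_r\cap V(G^\eps))\setminus V(e)\bigr)\cup\bigl(X_r\cap V(e)\bigr).
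\end{equation}

We claim that \eqref{image} is the level of the algebraic set $Y$ defined in $W$ by $G^\eps$ and the polynomials
$$P_f=fR-\eps\,c_f\,a\,u^2w^2 .$$
By \eqref{link} we have $wP_f=c_fG^\eps$ on $W$, so outside $V(e)$ the equations $P_f=0$ follow from $G^\eps=0$. On $W\cap V(e)$ we have $P_f=fR$, $G^\eps=FR$ and $R>0$, so there the equations define $X$. This proves the claim.

For $r$ fixed and $\eps$ small, Proposition \ref{finger}(2) gives $Y_r\subset U_r$ and $A_r\prec Y_r$. Both conditions are first order, so they hold for a small parameter $\eps$. For such a parameter, Proposition \ref{finger}(1) provides the isotopy.

Outside $V(e)$ the set $X_r$ is a manifold of dimension $k\geq1$, so its isolated points lie in $V(e)$ and are fixed. The points of $Y\setminus V(e)$ are nonsingular because $G^\eps$ is regular there. At a point $x\in X\cap V(e)$ we have $dP_f=R\,df$. Moreover $\dim_xY=\dim_xX$, by the isotopy and Hardt's theorem. So $x$ is nonsingular in $Y$ if it is nonsingular in $X$.
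\end{proof}

To use Proposition \ref{grow} in setting (L), we must first bring the whole germ into $U$.

\begin{lem}\label{shrink}
Let $X\subset\R^n$ be algebraic with $1\leq\dim_OX<n$, and let $U\subset\R^n$ have non-empty open levels. There is an algebraic set $X'$ with the topological type of $X$ such that $X'_r\subset U_r$ for $r$ small. If $X$ has an isolated singularity, then $X'$ has an isolated singularity and the smooth type of $X$.
\end{lem}

\begin{proof}
Some line meets the tangent cone of $X$ only at $O$. So there are orthonormal coordinates $(t,z)\in\R\times\R^{n-1}$ and $c>0$ such that $|t|\leq c\|z\|$ on $X$ near $O$. Fix a semialgebraic Whitney stratification of $X$ in which $\{O\}$ is a stratum. For an isolated singularity the other strata near $O$ are the components of $X\setminus\{O\}$.

Take a branch $p\subset U$ and polynomials $y=(y_1,\dots,y_{n-1})$ which vanish on $p$ and are local coordinates of $S_r$ at $p_r$. Let $a$ be the equation of a small ball around $p$. By Lemma \ref{ball} we may assume that this ball is interior to a coordinate ball $B_r\subset U_r$ on which $a=\alpha(y)$, where $\alpha$ has positive definite Hessian and $\alpha(0)<0$. Consider
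$$\Phi_\eps=(a,\eps y)\colon\R^n\to\R\times\R^{n-1},\qquad \Phi_\eps(O)=O .$$

Fix $r$ and let $\eps\to0$. On $X^\eps=S_r\cap\Phi_\eps^{-1}(X)$ we have $|a|\leq c\eps\|y\|$, so $X^\eps$ is interior to $B_r$. The map $\Phi_\eps$ sends $B_r$ diffeomorphically onto the graph $\Gamma_\eps$ of $z\mapsto\alpha(z/\eps)$. This function is convex and negative at $0$, so the radial projection embeds $\Gamma_\eps$ in the unit sphere. By the disc theorem \cite[Ch.~8, \S3]{Hi}, the resulting embedding of $B_r$ extends to a diffeomorphism $S_r\to S_1$. It carries $X^\eps$ onto the radial projection of $X\cap\Gamma_\eps$.

The rescaled graph $\eps^{-1}\Gamma_\eps=\{\alpha(z)=\eps t\}$ converges to the cylinder $\{\alpha(z)=0\}$, which is transverse to the rays. Hence, over the directions $\theta\in S_1$ with $|t|\leq2c\|z\|$, the set $\Gamma_\eps$ is a radial graph $\{\eps\mu_\eps(\theta)\theta\}$, where $\mu_\eps$ and $1/\mu_\eps$ are bounded in the $C^1$ norm independently of $\eps$. The radial graphs of
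$$\eps\bigl((1-\tau)\mu_\eps+\tau\bigr),\qquad 0\leq\tau\leq1,$$
tend to $O$ with $\eps$, and their angles with the rays are bounded below. By Whitney's condition (b) at $O$, they are transverse to the strata of $X$ for $\eps$ small. Thom's first isotopy lemma \cite[Ch.~II, \S5]{GWPL} now shows that $(S_r,X^\eps)$ is homeomorphic to $(S_\eps,X\cap S_\eps)$. For an isolated singularity the two pairs are diffeomorphic, by the isotopy extension theorem.

In particular, for $\eps$ small, $\Phi_\eps|_{S_r}$ misses $O$ and is transverse to the strata. This first order condition holds for $0<\eps\leq r^{2\nu}$ by Lemma \ref{small}. By the same two theorems, the type of $(S_r,X^\eps)$ is constant on this interval. We take for $X'$ the inverse image of $X$ under the polynomial map $(a,\rho^\nu y)$. By transversality, it is nonsingular over the nonsingular points of $X\setminus\{O\}$.
\end{proof}

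\section{Main result}

We can now combine shrinking and growing. Links are always assumed to be non-empty.

\begin{teo}\label{main}
Let $X\subset\R^n$ be an algebraic set with $1\leq\dim_OX<n$, and let $A\subset\R^n$ be a closed semianalytic set with connected link at $O$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\dim_OA\leq\dim_OX$;
\item[(b)] for every $s\geq1$ there is an algebraic set $Y\subset\R^n$ with the topological type of $X$ such that $Y\sim_sA$.
\end{enumerate}
If these hold and $X$ has an isolated singularity, then $Y$ can be chosen with an isolated singularity and with the smooth type of $X$.
\end{teo}

\begin{proof}
Put $d=\dim_OX$ and assume (a). We work in setting (L), with a rational $\sigma>s$. By Theorem \ref{semi} there is a closed semialgebraic set $A'\sim_\sigma A$ with $\dim_OA'\leq d$. Define a semialgebraic set $U$ by
$$U_r=\{x\in S_r\mid d(x,A'_r)<r^\sigma\}.$$
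It contains the connected set $A_r$ and is a union of spherical caps, each of which meets $A_r$. So $U_r$ is connected.

Take a small ball $B\subset U$ around some branch, such that $A'\prec U\setminus B$. By Lemma \ref{shrink} we may assume that the levels of $X$ are interior to $B$. If $d=1$, then $A_r$ is a point and $U_r$ has diameter $O(r^\sigma)$, so $Y=X$ will do.

If $d\geq2$, then $n\geq3$, and $U\setminus B$ is connected. It lies in a component $\Omega_0$ of $U\setminus X$, and $A'\prec\Omega_0$. Proposition \ref{grow}, with $k=d-1$, gives an algebraic set $Y$ with $Y_r\subset U_r$ and $A'\prec Y$. The Hausdorff distance between $Y_r$ and $A'_r$ is at most $r^\sigma$, so $Y\sim_sA'\sim_sA$. The pairs $(S_r,X_r)$ and $(S_r,Y_r)$ are diffeomorphic, and nonsingular points go to nonsingular points. This proves (b) and the last assertion.

Conversely, suppose that $l=\dim_OA-1\geq d$. For some coordinate projection $\pi\colon\R^n\to\R^l$, the sets $\pi(A_r)$ have interior points for all small $r$. By \L ojasiewicz' inequality they contain balls of radius $r^\beta$, for some $\beta>0$. If $Y$ has the topological type of $X$, then the sets $\pi(Y_r)$ form a bounded semialgebraic family of dimension at most $d-1<l$. Their $r^s$-neighbourhoods therefore have volume $O(r^s)$ \cite[Ch.~5]{YC}. So $Y\sim_sA$ forces $s\leq l\beta$, and (b) fails.
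\end{proof}

Distinct components of the link of a closed semianalytic germ stay at a distance bounded below by a power of $r$. So, when the link of $X$ is connected, (b) forces the link of $A$ to be connected. In that case Theorem \ref{main} determines all the semianalytic germs which can be approximated to every order within the topological type of $X$.

\begin{cor}\label{preserve}
Let $A\subset\R^n$ be a closed semianalytic set of positive codimension with connected link. Then $A$ is $s$-equivalent, for every $s$, to an algebraic set of its own topological type if and only if $A$ has the topological type of some analytic germ.
\end{cor}

\begin{proof}
The condition is clearly necessary. If it holds, then by \cite{Mo} $A$ has the topological type of an algebraic germ $X$. Since $\dim_OX=\dim_OA$, Theorem \ref{main} applies.
\end{proof}

\begin{cor}\label{isolated}
Let $A\subset\R^n$ be any closed semianalytic set with $1\leq\dim_OA<n$. For every $s\geq1$ there is an algebraic set $Y\sim_sA$ with $\dim_OY=\dim_OA$, which has an isolated singularity and whose link is diffeomorphic to a disjoint union of spheres.
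\end{cor}

\begin{proof}
Near $O$, the set $A$ is a finite union of closed semianalytic sets $A^i$ with connected links, meeting only at $O$. Apply Theorem \ref{main} to each $A^i$, with $X$ a linear subspace of dimension $\dim_OA^i$. For $s$ large the resulting germs meet only at $O$, and we take their union.
\end{proof}

\begin{cor}\label{cones}
Let $K\subset\R^n$ be a closed semialgebraic cone with connected link, and let $X$ be an algebraic germ with $\dim K\leq\dim_OX<n$. Then $K$ is the tangent cone of an algebraic set with the topological type of $X$. In particular, if $n=4$ and $\dim K\leq2$, every smooth knot in $S^3$ is the link of an algebraic surface with an isolated singularity and tangent cone $K$.
\end{cor}

\begin{proof}
Take $s=1$ in Theorem \ref{main}. By \cite{AK}, every smooth knot is the link of an algebraic surface in $\R^4$ with an isolated singularity.
\end{proof}

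Setting (G) gives the corresponding statement for compact sets.

\begin{teo}\label{global}
Let $X\subset\R^n$ be a compact algebraic set of dimension $d$, with $1\leq d<n$. Let $A\subset\R^n$ be a non-empty compact connected semialgebraic set with $\dim A\leq d$. There is an algebraic subset of $\R^n\times\R$ whose fibres over small $t>0$ are smoothly ambient isotopic to $X$, are nonsingular if $X$ is, and converge to $A$ in the Hausdorff metric as $t\to0$.
\end{teo}

\begin{proof}
Identify $S^n$ with $\R^n\cup\{\infty\}$ by stereographic projection, take $\sigma=1$, and choose $x_0\in A$. There is an algebraic set $X'\subset S^n\times\R$ with levels
$$X'_r=(x_0+r^2X)\cup\{\infty\}.$$
Let $U_r$ be the open $r$-neighbourhood of $A\cup\{\infty\}$, and let $U'_r$ be its component containing $A$. The set $x_0+r^2X$ lies in a ball of radius $O(r^2)$ in $U'_r$, whose complement in $U_r'$ is connected. So Proposition \ref{grow} applies to $X'$ and $A\times\R$, and gives an algebraic set $Y$.

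The isotopy fixes the isolated point $\infty$, and hence restricts to an isotopy of $\R^n$. By Proposition \ref{finger}(2), in the last step of the construction we may also require the first order condition $Y_r\setminus\{\infty\}\subset U_r'$. Then $Y\cap(\R^n\times\R)$ has the required properties. Its small fibres are nonsingular when $X$ is, because $t$ has finitely many critical values on the nonsingular part of $Y$.
\end{proof}

A Hausdorff limit of compact algebraic sets of dimension $d$ and bounded degree is semialgebraic of dimension at most $d$ \cite{Br}, and a limit of connected sets is connected. So, for $X$ connected, Theorem \ref{global} describes all such limits within the isotopy class of $X$.

We end with two examples which mark the limits of Theorem \ref{main}.

\begin{ex}\label{wedge}
In Corollary \ref{preserve} the homeomorphism cannot in general be tangent to the identity. Let $A$ be the boundary of the wedge $\{x>0,\ z>0\}\subset\R^3$. Suppose that $h$ is a germ of homeomorphism with $\|h(v)-v\|=o(\|v\|)$ and that $h(A)$ is algebraic. A reduced equation $f$ of $h(A)$ has opposite signs on its two sides. So, up to sign, the initial form of $f$ is $\geq0$ on the wedge and $\leq0$ outside it. Looking at $x>0$, we see that $z$ divides this form to an odd order. Looking at $x<0$, we see that the order is even, a contradiction.
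\end{ex}

\begin{ex}\label{disconnected}
The connectedness of the link cannot be dropped. Let $A\subset\R^3$ be the union of the plane $z=0$ and two half-lines from $O$ into $z>0$. It has the topological type of the algebraic set
$$\{z=0\}\cup\{y=0,\ x^2=z^3\}.$$
Suppose that an algebraic set $Y\sim_1A$ has this type. Its link is a circle and two points, so exactly one half-branch of $Y$ is tangent to each half-line. The Zariski closure of such a half-branch is a curve in $Y$. This curve contains a second half-branch, tangent to the same half-line or to the opposite one. Both are impossible.
\end{ex}

\end{document}
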